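\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}

\newcommand{\Pj}{\mathbb P}
\newcommand{\Kah}{\mathcal K}
\newcommand{\psc}{\mathrm{psc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\eps}{\varepsilon}

\title[PSC K\"ahler cones by counting sections]
{Positive scalar curvature K\"ahler cones of ruled surfaces by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sha's description of the K\"ahler classes that contain a metric of positive scalar curvature on a minimal K\"ahler surface of Kodaira dimension $-\infty$. Positive scalar curvature makes the Bergman measure of a high power of the polarization larger than the associated Fubini--Study volume. Counting sections by their order of vanishing along the Harder--Narasimhan section then gives the sharp obstruction, through Riemann--Roch on that curve. No energy functional or test configuration is needed. The same count shows that classes of positive scalar curvature descend under birational morphisms to ruled surfaces.
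\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A compact K\"ahler surface may carry metrics of positive scalar curvature (PSC) in some of its K\"ahler classes and not in others. Write \(\Kah_X\) for the K\"ahler cone of a surface \(X\), and set
\[
\Kah_X^{\psc}:=\{[\omega]\in\Kah_X: S(\omega)>0\},\qquad
\mathcal T_X^+:=\{\alpha\in\Kah_X: c_1(X)\cdot\alpha>0\},
\]
where \(S(\omega)\,\omega^2=2\Ric(\omega)\wedge\omega\). Integration gives \(\Kah_X^{\psc}\subseteq\mathcal T_X^+\). Sha \cite{Sha} found that this inclusion can be strict, and computed both cones for all minimal surfaces of Kodaira dimension \(-\infty\). The purpose of this paper is to prove his results by simpler means.

The surfaces in question are \(\Pj^2\) and the ruled surfaces \(\pi:\Pj(E)\to\Sigma_g\) other than \(\mathbb F_1\), where \(E\) is a holomorphic bundle of rank two on a compact Riemann surface of genus \(g\); see \cite[Chapter~VI]{BHPV}. On \(\Pj(E)\), let \(F\) be the class of a fibre and let \(\zeta:=\frac12c_1(K^{-1}_{\Pj(E)/\Sigma_g})\). Put
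\[
\Delta=\Delta(E):=\max\bigl\{0,\ 2\deg L-\deg E:\ L\subset E\text{ a line subbundle}\bigr\},
\]
so that \(\Delta=0\) exactly when \(E\) is slope-semistable. The main theorem is the following.

\begin{mainresult}[Sha]
\label{thm:minimal}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(X\) is \(\Pj^2\) or a Hirzebruch surface, then \(\Kah_X^{\psc}=\mathcal T_X^+=\Kah_X\).
\item If \(X=\Pj(E)\to\Sigma_g\) with \(g\ge1\), then
\begin{align*}
\mathcal T_X^+&=\bigl\{2\pi(a\zeta+bF): a>0,\ b>\max\{g-1,\Delta/2\}\,a\bigr\},\\
\Kah_X^{\psc}&=\bigl\{2\pi(a\zeta+bF): a>0,\ b>(g-1+\Delta/2)\,a\bigr\}.
\end{align*}
The two cones agree if and only if \(g=1\) or \(E\) is slope-semistable.
\end{enumerate}
\end{mainresult}

The difficult part is to exclude PSC metrics when \(E\) is unstable. In \cite{Sha} this rests on the coercivity theorem of \cite{ShaVar}, on the slope formulas of Boucksom--Hisamoto--Jonsson \cite{BHJ}, and on intersection numbers of a test configuration. The general criteria of \cite{ShaStab} belong to the same variational theory.

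We use the scalar curvature only once, through the first two terms of the classical expansion of the Bergman density. This gives an inequality for the numbers of sections vanishing along a divisor (Proposition~\ref{prop:count}). For the Harder--Narasimhan section, the two sides are a sum and an integral of quadratic polynomials, and comparing them gives the obstruction.

The method needs no description of a degeneration, so it applies to blowups with arbitrary centres. It thus also yields the other two theorems of \cite{Sha}.

\begin{mainresult}[Sha]
\label{thm:birational}
Let \(X\to\Pj(E)\) be a birational morphism of smooth compact K\"ahler surfaces, where \(g\ge2\) and \(E\) is slope-unstable. Then \(\Kah_X^{\psc}\subsetneq\mathcal T_X^+\).
\end{mainresult}

\begin{mainresult}[Sha]
\label{thm:descent}
Let \(p:X\to Y\) be a birational morphism of smooth compact K\"ahler surfaces, where \(Y\) is \(\Pj^2\) or any ruled surface \(\Pj(E)\). Then \(p_*\Kah_X^{\psc}=\Kah_Y^{\psc}\).
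\end{mainresult}

As in \cite{Sha}, the inclusion \(\supseteq\) in Theorem~\ref{thm:descent} is Brown's blowup theorem \cite{Brown}, which is used nowhere else.

\vspace{2mm}

The closest precedent for our argument is Donaldson's lower bound for the Calabi functional \cite{Don05}. The comparison of the Bergman and Fubini--Study measures, and the use of an orthonormal basis adapted to a flag, come from there. Donaldson continues with the limit cycle of a test configuration, the monotonicity of a moment map, and an equivariant Riemann--Roch formula. We replace these three steps by Lemma~\ref{lem:volume}, which is proved with explicit peak sections in the spirit of Tian \cite{Tian}. That lemma is close to Berman's results on sections vanishing along a divisor \cite{Berman}. It can also be deduced from Boucksom's volume formula \cite{Bou} by a Legendre transform, as used in \cite{RWN}. Filtering by the order of vanishing is the idea behind the slope stability of Ross--Thomas \cite{RT}. Its study through density functions was proposed by Thomas and his coworkers, and carried out for toric metrics by Pokorny--Singer \cite{PS}.

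For the existence of PSC metrics we keep the strategy of \cite{Sha}, which is to deform a metric given by the momentum construction \cite{Calabi,HS}. We use one explicit polynomial for all bundles that are not stable. This covers the Hirzebruch surfaces too, so the toric existence theorem of \cite{ShaVar} is not needed.

\subsection*{Organization of the paper}
Section~\ref{sec:preliminaries} fixes notation and proves the counting inequality. Theorem~\ref{thm:minimal} is proved in Section~\ref{sec:minimal}, and Theorems~\ref{thm:birational} and~\ref{thm:descent} in Section~\ref{sec:birational}. Appendix~\ref{app:momentum} contains the explicit metric.

\section{Preliminaries}
\label{sec:preliminaries}

Line bundles are written additively and share their notation with their first Chern classes. The volume of a line bundle \(W\) on a projective surface is \(\vol(W):=\limsup_n 2h^0(nW)/n^2\). It extends to a continuous function of real classes, homogeneous of degree two, and \(\vol(W)=W^2\) when \(W\) is ample \cite[Section~2.2]{Laz}.

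\subsection{Geometry of ruled surfaces}

We use the following facts from \cite[Chapter~V, Section~2]{Har}. On \(X=\Pj(E)\), the classes \(\zeta\) and \(F\) form a basis of \(H^2(X,\mathbb R)\), with
\[
\zeta^2=F^2=0,\qquad \zeta\cdot F=1,\qquad c_1(X)=2\zeta+(2-2g)F.
\]
To a class \(A=a\zeta+bF\) we attach the number
\[
\ell:=b-\Delta a/2 .
\]
Then
\begin{equation}
\label{eq:cone}
A\in\Kah_X\iff a>0\text{ and }\ell>0,\qquad\qquad c_1(X)\cdot A=2b-2(g-1)a.
\end{equation}
If \(E\) is not stable, there is an exact sequence
\begin{equation}
\label{eq:extension}
0\longrightarrow L\longrightarrow E\longrightarrow Q\longrightarrow0,\qquad \deg L-\deg Q=\Delta,
\end{equation}
with \(L\) and \(Q\) line bundles. The quotient \(Q\) defines a section \(C\), which for \(\Delta>0\) is the Harder--Narasimhan section. It satisfies
\[
C\equiv\zeta-\tfrac\Delta2F,\qquad C^2=-\Delta,\qquad A\cdot C=\ell .
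\]
We fix a metric \(\omega_\Sigma\) on \(\Sigma_g\) with area \(2\pi\) and \(\Ric(\omega_\Sigma)=(2-2g)\omega_\Sigma\), and omit \(\pi^*\) from the notation.

\subsection{Reduction to integral classes}

\begin{lemma}
\label{lem:integral}
Let \(X\) be a compact K\"ahler surface with \(H^{2,0}(X)=0\), and let \(\lambda\ne0\) be a linear form on \(H^2(X,\mathbb R)\). If \(\lambda(A)\ge0\) for all line bundles \(A\) with \(2\pi A\in\Kah_X^{\psc}\), then \(\lambda>0\) on \(\Kah_X^{\psc}\).
\end{lemma}

\begin{proof}
A PSC K\"ahler form stays so after adding a \(C^2\)-small closed real \((1,1)\)-form. Hence \(\Kah_X^{\psc}\) is an open cone in \(H^2(X,\mathbb R)\). Density of the rational classes gives \(\lambda\ge0\) on this cone, and openness excludes equality.
\end{proof}

\subsection{Scalar curvature and sections vanishing along a divisor}

Throughout this subsection \(X\) is a smooth projective surface and \(D\) is an effective divisor. We regard \(H^0(M-jD)\) as a subspace of \(H^0(M)\). The first lemma concerns projective embeddings only.

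\begin{lemma}
\label{lem:volume}
Let \(M\) be a line bundle, and let \(s_i\in H^0(M-\nu_iD)\), with integers \(\nu_i\ge0\), be finitely many sections of \(M\) that embed \(X\) in projective space. Give \(M\) the metric with \(\sum\|s_i\|^2=1\), let \(\theta\in c_1(M)\) be its Chern form, and put \(\psi:=\sum\nu_i\|s_i\|^2\). Then, for every \(x>0\),
\[
\int_{\{\psi>x\}}\theta^2\le\vol(M-xD).
\]
\end{lemma}

\begin{proof}
Both sides are right-continuous in \(x\), so we may take \(x\) rational. Let \(n\to\infty\) through integers with \(nx\in\mathbb Z\). Let \(\beta_n\) be the sum of the pointwise squared norms of an \(L^2(\theta^2)\)-orthonormal basis of \(H^0(nM-nxD)\). Then
\[
\int_X\beta_n\,\theta^2=h^0(nM-nxD),\qquad
\beta_n(q)\ge\frac{\|u(q)\|^2}{\int_X\|u\|^2\theta^2}\quad\text{for }0\ne u\in H^0(nM-nxD).
\]
By Fatou's lemma, it suffices to show that \(\liminf 2\beta_n(q)/n^2\ge1\) whenever \(\psi(q)>x\).

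Fix such a point \(q\), write \(s_i(q)=c_ie\) with \(e\in M_q\) a unit vector, and set
\[
f_\tau:=\sum_i\tau^{\nu_i}\,\overline{c_i}\,s_i,\qquad\tau\in\mathbb C.
\]
By Cauchy--Schwarz, \(\|f_1\|\le1\), with equality only at \(q\). Near \(q\) we have \(2\pi\theta=-\ddbar\log\|f_1\|^2\), and \(-\log\|f_1\|^2=|z|^2+O(|z|^3)\) in suitable holomorphic coordinates centred at \(q\). At \(q\), the form \(\theta^2\) is then \(2/\pi^2\) times Lebesgue measure, so Laplace's method gives
\begin{equation}
\label{eq:laplace}
\int_X\|f_1\|^{2n}\theta^2=\frac{2+o(1)}{n^2}.
\end{equation}

We now truncate \(f_1^n\). The function \(r\mapsto\sum r^{2(\nu_i-x)}|c_i|^2\) equals \(1\) at \(r=1\), with derivative \(2(\psi(q)-x)>0\). So it takes a value \(\gamma^2<1\) at some \(r\in(0,1)\). By Cauchy--Schwarz, \(\|f_\tau\|\le\gamma r^x\) on \(X\) when \(|\tau|=r\). Expand
\[
f_\tau^n=\sum_j\tau^ju_j,\qquad u_j\in H^0(nM-jD).
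\]
Cauchy's estimate gives \(\|u_j\|\le\gamma^nr^{nx-j}\le\gamma^n\) for \(j<nx\). Hence the section \(u:=\sum_{j\ge nx}u_j\) of \(nM-nxD\) satisfies \(\|u-f_1^n\|\le nx\gamma^n\) on \(X\). This error is exponentially small, so \(\|u(q)\|\to1\) and \eqref{eq:laplace} holds with \(u\) in place of \(f_1^n\). Thus \(\beta_n(q)\ge(1-o(1))\,n^2/2\).
\end{proof}

Let \(A\) be an ample line bundle with a Hermitian metric whose curvature is a K\"ahler form \(\omega\in2\pi c_1(A)\), and put \(\omega_k:=k\omega/2\pi\). The Bergman density is \(\rho_k:=\sum|s_i|^2\), where \((s_i)\) is any basis of \(H^0(kA)\) that is orthonormal for the induced metric \(|\cdot|\) and the volume form \(\omega_k^2/2\). The theorem of Tian, Catlin, Zelditch and Lu \cite{Tian,Catlin,Zel,Lu} states that
\begin{equation}
\label{eq:bergman}
\rho_k=1+\frac{S(\omega)}{2k}+O(k^{-2})\qquad\text{in }C^2(X).
\end{equation}

\begin{proposition}
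\label{prop:count}
Let \(A\) be a line bundle with \(2\pi A\in\Kah_X^{\psc}\), and let \(M=kA\) with \(k\) sufficiently large. Then, for every integer \(m\ge1\),
\begin{equation}
\label{eq:count}
\sum_{j=1}^m\bigl(h^0(M)-h^0(M-jD)\bigr)\ \ge\ \frac12\int_0^m\bigl(M^2-\vol(M-xD)\bigr)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Choose a metric on \(A\) whose curvature \(\omega\) has \(S(\omega)>0\). For large \(k\), the bundle \(M\) is very ample. The metric \(\|\cdot\|^2:=|\cdot|^2/\rho_k\) on \(M\) has Chern form \(\theta=\omega_k+\frac1{2\pi}\ddbar\log\rho_k\). By \eqref{eq:bergman}, the last term is \(O(k^{-1})\), while \(\omega_k\) has size \(k\). Hence \(\theta^2=(1+O(k^{-2}))\,\omega_k^2\). Since \(\min S(\omega)>0\), a second use of \eqref{eq:bergman} gives
\begin{equation}
\label{eq:dominate}
\rho_k\,\omega_k^2\ge\theta^2\qquad\text{on }X,\text{ for all large }k .
\end{equation}

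Take an orthonormal basis \((s_i)\) adapted to the flag \(H^0(M)\supseteq H^0(M-D)\supseteq\dots\supseteq H^0(M-mD)\). Let \(\nu_i\) be the largest \(j\le m\) with \(s_i\in H^0(M-jD)\), and put \(\psi:=\sum\nu_i\|s_i\|^2\). Then \(0\le\psi\le m\), and the left side of \eqref{eq:count} equals \(\sum_i(m-\nu_i)\). By orthonormality and \eqref{eq:dominate},
\[
\sum_i(m-\nu_i)=\frac12\int_X(m-\psi)\rho_k\,\omega_k^2
\ge\frac12\int_X(m-\psi)\,\theta^2
=\frac12\int_0^m\Bigl(M^2-\int_{\{\psi>x\}}\theta^2\Bigr)dx .
\]
Lemma~\ref{lem:volume} finishes the proof.
\end{proof}

\section{PSC K\"ahler cones on compact minimal surfaces}
\label{sec:minimal}

In this section \(X=\Pj(E)\) and \(A=a\zeta+bF\). We show that \(2\pi A\in\Kah_X^{\psc}\) if and only if
\begin{equation}
\label{eq:criterion}
a>0,\qquad \ell>0,\qquad \ell>(g-1)a .
\end{equation}

\subsection{Obstruction from the Harder--Narasimhan section}

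\begin{proposition}
\label{prop:necessary}
If \(2\pi A\in\Kah_X^{\psc}\), then \eqref{eq:criterion} holds.
\end{proposition}

\begin{proof}
By \eqref{eq:cone}, \(a\) and \(\ell\) are positive. If \(\Delta=0\), the last inequality says that \(c_1(X)\cdot A>0\). So let \(\Delta>0\). By Lemma~\ref{lem:integral}, it suffices to prove \(\ell\ge(g-1)a\) when \(A\) is a line bundle.

We apply Proposition~\ref{prop:count} with \(D=C\) and \(m=ka\). Put \(d:=M\cdot C=k\ell\), and take \(k\) so large that \(d>2g-2\). For \(i\ge0\), restriction to \(C\) and Riemann--Roch on \(C\) give
\[
h^0(M-iC)-h^0\bigl(M-(i+1)C\bigr)\le h^0\bigl(C,(M-iC)|_C\bigr)=d+i\Delta+1-g .
\]
So the left side of \eqref{eq:count} is at most
\[
\sum_{i=0}^{m-1}(m-i)(d+i\Delta+1-g)=\frac{m(m+1)}2(d+1-g)+\frac{m^3-m}6\Delta .
\]
For \(0<x<m\), the class \(M-xC\) has positive degree on \(F\) and on \(C\), so it is ample by \eqref{eq:cone}. The right side of \eqref{eq:count} is therefore
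\[
\frac12\int_0^m\bigl(2dx+\Delta x^2\bigr)\,dx=\frac{m^2}2d+\frac{m^3}6\Delta .
\]
Comparing the two expressions and dividing by \(m/2\), we find
\[
k\ell\ge(ka+1)(g-1)+\Delta/3 .
\]
Letting \(k\to\infty\) gives \(\ell\ge(g-1)a\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimal}}

\begin{proposition}
\label{prop:sufficient}
If \eqref{eq:criterion} holds, then \(2\pi A\in\Kah_X^{\psc}\).
\end{proposition}

\begin{proof}
Suppose that \(E\) is stable, so that \(\ell=b\). By the Narasimhan--Seshadri theorem \cite{NS,Don83}, \(X\) is a flat \(\Pj^1\)-bundle with structure group \(\mathrm{PU}(2)\). Let \(\omega_{\Pj^1}\) be the round metric of area \(2\pi\). The local products \(a\,\omega_{\Pj^1}+b\,\omega_\Sigma\) glue to a K\"ahler metric in \(2\pi A\), with scalar curvature \(2/a+(2-2g)/b>0\).

Suppose that \(E\) is not stable. Multiplying the extension class of \eqref{eq:extension} by \(t\in\mathbb C\) gives a holomorphic family of ruled surfaces \(X_t\to\Sigma_g\), with \(X_0=\Pj(L\oplus Q)\) and \(X_t\simeq X\) over \(\Sigma_g\) for \(t\ne0\). Lemma~\ref{lem:momentum} provides a PSC metric \(\omega_0\in2\pi(a\zeta+bF)\) on \(X_0\). By the \(\partial\bar\partial\)-lemma, \(\omega_0=\frac a2\Theta_0+b\,\omega_\Sigma\), where \(\Theta_0\in4\pi\zeta\) is the curvature of a Hermitian metric on \(K^{-1}_{X_0/\Sigma_g}\). Extend this metric smoothly to the bundles \(K^{-1}_{X_t/\Sigma_g}\), with curvatures \(\Theta_t\). The closed \((1,1)\)-forms \(\frac a2\Theta_t+b\,\omega_\Sigma\) on \(X_t\) lie in \(2\pi(a\zeta+bF)\). They vary smoothly with \(t\), as do the complex structures. For small \(t\ne0\) they are therefore PSC K\"ahler metrics on \(X_t\simeq X\).
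\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Every K\"ahler class on \(\Pj^2\) contains a multiple of the Fubini--Study metric. On \(\Pj(E)\), Propositions~\ref{prop:necessary} and~\ref{prop:sufficient} show that \(\Kah_X^{\psc}\) is defined by \eqref{eq:criterion}. For \(g=0\) this is the whole K\"ahler cone, which proves (i). For \(g\ge1\) it is the cone stated in (ii), and the formula for \(\mathcal T_X^+\) follows from \eqref{eq:cone}. Finally, the maximum of the nonnegative numbers \(g-1\) and \(\Delta/2\) equals their sum exactly when one of them is zero.
\end{proof}

\section{Birational obstructions and descent}
\label{sec:birational}

Factor \(p:X\to Y\) into point blowups, possibly infinitely near, and let \(D_i\) be the total transforms of the exceptional curves. They are effective and form a basis of the divisors contracted by \(p\). Omitting \(p^*\) from the notation, we have \(D_i\cdot D_j=-\delta_{ij}\) and \(K_X=K_Y+\sum D_i\). A K\"ahler class \(A\) on \(X\) can be written as
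\begin{equation}
\label{eq:blowup}
A=B-\sum\eps_iD_i,\qquad B=p_*A,\qquad \eps_i=A\cdot D_i>0,
\end{equation}
and then
\begin{equation}
\label{eq:blowup-c1}
B^2=A^2+\sum\eps_i^2,\qquad c_1(Y)\cdot B=c_1(X)\cdot A+\sum\eps_i .
\end{equation}

\subsection{The obstruction on a blowup}

Let \(Y=\Pj(E)\) with \(g\ge2\) and \(E\) unstable. We write \(B=a\zeta+bF\) and \(\ell=b-\Delta a/2\), and \(C\) now denotes the total transform of the Harder--Narasimhan section. Then
\[
(K_X+C)\cdot C=2g-2,\qquad (K_X+C)\cdot F=(K_X+C)\cdot D_i=-1 .
\]
Let \(F_i\) be the scheme-theoretic fibre of \(X\to\Sigma_g\) that contains \(D_i\). The \(i\)-th centre lies on the total transform of a fibre of \(Y\), so \(D_i\le F_i\).

\begin{lemma}
\label{lem:vertical}
Let \(N\) be an effective real divisor contained in fibres, whose support contains no whole fibre. If \(N\cdot D_i\ge0\) for all \(i\), then \((K_X+C)\cdot N\ge0\).
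\end{lemma}

\begin{proof}
We may assume that \(N\) lies in a single fibre \(F_0\). Then \(N=cF_0-\sum\eta_iD_i\), where the sum is over the \(D_i\) in \(F_0\) and \(\eta_i=N\cdot D_i\ge0\). Thus \(N\ge(c-\sum\eta_i)F_0\). Some component of \(F_0\) is missing from \(N\), so \(0\le\sum\eta_i-c=(K_X+C)\cdot N\).
\end{proof}

We recall the Zariski decomposition \cite{Zar,BKS}. A big real class \(W\) on a surface is uniquely a sum \(P+N\), where \(P\) is nef, \(N\) is an effective real divisor whose components have a negative definite intersection matrix, and \(P\) has degree zero on each of these components. Moreover \(\vol(W)=P^2\), and \(N\) is the smallest effective real divisor for which \(W-N\) is nef.

\begin{proposition}
\label{prop:blowup}
If \(2\pi A\in\Kah_X^{\psc}\), then \(\ell>(g-1)a\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:integral}, it suffices to rule out a line bundle \(A\) with \(2\pi A\in\Kah_X^{\psc}\) and \(\ell<(g-1)a\). For such \(A\), \eqref{eq:blowup-c1} gives
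\[
\sum\eps_i<c_1(Y)\cdot B=2\ell+\Delta a-2(g-1)a<\ell+\Delta a .
\]
Hence \(A-aC\) is numerically equivalent to an effective divisor contained in fibres, namely
\[
Z:=\Bigl(\ell+\Delta a-\sum\eps_i\Bigr)F+\sum\eps_i(F_i-D_i).
\]
For \(0<x<a\), the class \(A-xC\equiv(1-x/a)A+(x/a)Z\) is therefore big. Let \(P_x+N_x\) be its Zariski decomposition. Minimality shows that \(N_x\le Z\), and that the coefficients of \(N_x\) are convex, hence continuous, in \(x\).

Let \(\Gamma\) be a curve contracted by \(p\). If \(\Gamma\) is a component of \(N_x\), then \(N_x\cdot\Gamma=(A-xC)\cdot\Gamma=A\cdot\Gamma>0\). Otherwise \(N_x\cdot\Gamma\ge0\) trivially. So \(N_x\cdot D_i\ge0\) for all \(i\). Negative definiteness prevents \(N_x\) from containing a whole fibre, and Lemma~\ref{lem:vertical} gives
\begin{equation}
\label{eq:negative-part}
(K_X+C)\cdot N_x\ge0 .
\end{equation}

Next we count sections. Put \(\delta_k(x):=\lceil kx\rceil-kx\) and
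\[
W:=kA-\lceil kx\rceil C-\lfloor kN_x\rfloor\equiv kP_x-\delta_k(x)\,C+\bigl(kN_x-\lfloor kN_x\rfloor\bigr).
\]
The last term is bounded and orthogonal to \(P_x\). Since \(F\) is nef and \((K_X-W)\cdot F\le-2\), we have \(h^2(W)=0\). So Riemann--Roch gives, uniformly in \(x\),
\[
h^0\bigl(kA-\lceil kx\rceil C\bigr)\ge h^0(W)\ge\chi(W)
=\frac{k^2}2P_x^2-k\,\delta_k(x)\,P_x\cdot C-\frac k2K_X\cdot P_x+O(1).
\]
Also \(h^0(kA)=\frac{k^2}2A^2-\frac k2K_X\cdot A+O(1)\). With \(D=C\) and \(m=ka\), inequality \eqref{eq:count} reads
\[
\int_0^a\Bigl(h^0(kA)-h^0\bigl(kA-\lceil kx\rceil C\bigr)\Bigr)dx\ge\frac{k^2}2\int_0^a(A^2-P_x^2)\,dx .
\]
On substitution the terms of order \(k^2\) cancel, leaving
\[
\int_0^a\bigl(2\delta_k(x)\,P_x\cdot C-K_X\cdot(A-P_x)\bigr)dx\ge-O(k^{-1}).
\]
The function \(\delta_k\) has period \(1/k\) and mean \(1/2\), so it converges weakly to \(1/2\). Passing to the limit, and using \(A-P_x\equiv xC+N_x\) and \eqref{eq:negative-part}, we obtain
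\[
0\le\int_0^a\bigl(\ell-(2g-2)x-(K_X+C)\cdot N_x\bigr)dx\le a\bigl(\ell-(g-1)a\bigr).
\]
This contradicts \(\ell<(g-1)a\).
\end{proof}

\subsection{Proofs of Theorems \ref{thm:birational} and \ref{thm:descent}}

\begin{proof}[Proof of Theorem~\ref{thm:birational}]
Since \(g-1\) and \(\Delta\) are positive, there is a class \(B\in\mathcal T_Y^+\) on \(Y=\Pj(E)\) with \(\ell<(g-1)a\). Choose the \(\eps_i>0\) successively small enough that \(A=B-\sum\eps_iD_i\) is K\"ahler and \(\sum\eps_i<c_1(Y)\cdot B\). Then \(2\pi A\in\mathcal T_X^+\) by \eqref{eq:blowup-c1}, and \(2\pi A\notin\Kah_X^{\psc}\) by Proposition~\ref{prop:blowup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Let \(2\pi A\in\Kah_X^{\psc}\), and write \(A\) as in \eqref{eq:blowup}. By \eqref{eq:blowup-c1}, \(B^2>0\) and \(c_1(Y)\cdot B>0\). Also \(B\cdot R=A\cdot p^*R>0\) for every curve \(R\subset Y\). On \(\Pj^2\) this shows that \(B\) is K\"ahler. On \(\Pj(E)\) it gives \(a>0\) and \(b>0\), and also \(\ell=B\cdot C>0\) if \(\Delta>0\), so \(B\) is again K\"ahler. Thus \(2\pi B\in\mathcal T_Y^+\). By Theorem~\ref{thm:minimal}, this cone equals \(\Kah_Y^{\psc}\) unless \(g\ge2\) and \(E\) is unstable. In that case Propositions~\ref{prop:blowup} and~\ref{prop:sufficient} give \(2\pi B\in\Kah_Y^{\psc}\). Hence \(p_*\Kah_X^{\psc}\subseteq\Kah_Y^{\psc}\).

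Brown's theorem \cite[Theorem~6.8]{Brown} says the following. If \(\alpha\) is a PSC K\"ahler class on a compact surface, and \(\sigma\) is the blowup of a point with exceptional curve \(D\), then \(\sigma^*\alpha-\eps[D]\) is a PSC K\"ahler class for all small \(\eps>0\). Applying it to each factor of \(p\) gives the opposite inclusion.
\end{proof}

\appendix
\section{The momentum construction on decomposable ruled surfaces}
\label{app:momentum}

\begin{lemma}
\label{lem:momentum}
Let \(X_0=\Pj(L\oplus Q)\to\Sigma_g\), where \(g\ge0\) and \(\deg L-\deg Q=\Delta\ge0\). If \eqref{eq:criterion} holds, then \(2\pi(a\zeta+bF)\) contains a PSC K\"ahler metric.
\end{lemma}

\begin{proof}
Choose an integer \(n\ge2\) so large that \(\eps:=\Delta a/(n-1)\) satisfies \(\ell-\eps>\max\{0,(g-1)a\}\). On \([0,a]\), define
\[
G(r):=(\ell-\eps)\,r\Bigl(1-\frac ra\Bigr)+\eps\,r\Bigl(1-\frac{r^n}{a^n}\Bigr),\qquad
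\phi(r):=\frac{G(r)}{\ell+\Delta r}.
\]
Then \(\phi>0\) on \((0,a)\), and
\begin{equation}
\label{eq:profile}
\phi(0)=\phi(a)=0,\qquad\phi'(0)=1,\qquad\phi'(a)=-1,\qquad G''\le-\frac{2(\ell-\eps)}a<2-2g .
\end{equation}

The surface \(X_0\) is the total space of \(Q\otimes L^{-1}\), with zero section \(C\), together with a section at infinity. Choose a Hermitian metric on this line bundle for which \(\tau:=\log|v|^2\) satisfies \(\ddbar\tau=\Delta\,\omega_\Sigma\) off \(C\). Let \(r:\mathbb R\to(0,a)\) be a diffeomorphism with \(dr/d\tau=\phi(r)\), and let \(f(\tau)\) be a primitive of \(r\). Off the two sections,
\[
\omega:=\ell\,\omega_\Sigma+\ddbar f(\tau)=(\ell+\Delta r)\,\omega_\Sigma+\phi(r)\sqrt{-1}\,\partial\tau\wedge\bar\partial\tau
\]
is a K\"ahler form.

By \eqref{eq:profile}, \(1/\phi-1/r\) is smooth at \(r=0\). So near \(C\) the function \(r\), and hence \(f\), is a smooth function of \(e^\tau=|v|^2\) with positive derivative at \(0\). Likewise \(f-a\tau\) is a smooth function of \(e^{-\tau}\) near the section at infinity, with positive derivative at \(0\). Therefore \(\omega\) extends to a K\"ahler form on \(X_0\). The areas of \(F\) and \(C\) are \(2\pi a\) and \(2\pi\ell\), so \([\omega]=2\pi(a\zeta+bF)\).

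In a local linear fibre coordinate \(w\), we have \(\omega^2=2G\,\omega_\Sigma\wedge\sqrt{-1}\,dw\wedge d\bar w/|w|^2\). Thus \(\Ric(\omega)=(2-2g)\,\omega_\Sigma-\ddbar\log G\). For a function \(u(r)\),
\[
\operatorname{tr}_\omega\ddbar u=\frac{\Delta\,\phi\,u'}{\ell+\Delta r}+(\phi u')'=\frac{(Gu')'}{\ell+\Delta r}.
\]
Taking \(u=\log G\) gives
\[
S(\omega)=\frac{2-2g-G''(r)}{\ell+\Delta r}.
\]
This holds on all of \(X_0\) by continuity, and it is positive by \eqref{eq:profile}.
\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BKS04]{BKS}
T.~Bauer, A.~K\"uronya, and T.~Szemberg, \emph{Zariski chambers, volumes, and stable base loci}, J. Reine Angew. Math. \textbf{576} (2004).

\bibitem[Ber07]{Berman}
R.~Berman, \emph{Bergman kernels and equilibrium measures for ample line bundles}, arXiv:0704.1640.

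\bibitem[Bou02]{Bou}
S.~Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. \textbf{13} (2002).

\bibitem[BHJ19]{BHJ}
S.~Boucksom, T.~Hisamoto, and M.~Jonsson, \emph{Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem[Bro26]{Brown}
G.~Brown, \emph{The sign of scalar curvature on K\"ahler blowups}, 2026. Theorem number as quoted in \cite{Sha}.

\bibitem[Cal82]{Calabi}
E.~Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton Univ. Press, 1982.

\bibitem[Cat99]{Catlin}
D.~Catlin, \emph{The Bergman kernel and a theorem of Tian}, Analysis and geometry in several complex variables (Katata, 1997), Birkh\"auser, 1999.

\bibitem[Don83]{Don83}
S.~K. Donaldson, \emph{A new proof of a theorem of Narasimhan and Seshadri}, J. Differential Geom. \textbf{18} (1983).

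\bibitem[Don05]{Don05}
S.~K. Donaldson, \emph{Lower bounds on the Calabi functional}, J. Differential Geom. \textbf{70} (2005).

\bibitem[Har77]{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[HS02]{HS}
A.~D. Hwang and M.~A. Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Lu00]{Lu}
Z.~Lu, \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. \textbf{122} (2000).

\bibitem[NS65]{NS}
M.~S. Narasimhan and C.~S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. \textbf{82} (1965).

\bibitem[PS14]{PS}
F.~T. Pokorny and M.~Singer, \emph{Toric partial density functions and stability of toric varieties}, Math. Ann. \textbf{358} (2014).

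\bibitem[RT06]{RT}
J.~Ross and R.~P. Thomas, \emph{An obstruction to the existence of constant scalar curvature K\"ahler metrics}, J. Differential Geom. \textbf{72} (2006).

\bibitem[RWN14]{RWN}
J.~Ross and D.~Witt Nystr\"om, \emph{Analytic test configurations and geodesic rays}, J. Symplectic Geom. \textbf{12} (2014).

\bibitem[Sha26a]{Sha}
Z.~Sha, \emph{Positive scalar curvature K\"ahler cones on compact complex surfaces}, arXiv:2609.27870.

\bibitem[Sha26b]{ShaVar}
Z.~Sha, \emph{A variational characterization of positive scalar curvature K\"ahler metrics}, arXiv:2608.20023.

\bibitem[Sha26c]{ShaStab}
Z.~Sha, \emph{Positive scalar curvature K\"ahler metrics and shifted \(K\)-stability}, arXiv:2608.20030.

\bibitem[Tia90]{Tian}
G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990).

\bibitem[Zar62]{Zar}
O.~Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. \textbf{76} (1962).

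\bibitem[Zel98]{Zel}
S.~Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), no.~6.

\end{thebibliography}

\end{document}
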